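\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{Rqs}{\sc Remarks}
\newtheorem*{Ex}{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\ac}{\textrm{!`}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{{\ast}}

\title{Admissible words, little disks and Deligne's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

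\begin{document}

\begin{abstract}
We give a short and self-contained proof of Vallette's generalized Deligne conjecture: the cochain complex of an algebra over a finitely generated binary non-symmetric Koszul operad is an algebra over a chain model of the little disks operad. No solution of the classical conjecture is assumed. To a singular simplex of little disks, we attach the natural operations whose words avoid certain patterns, read from the positions of the disks. These pairs form an operad which acts on cochains, and its projection to the singular chains of the little disks operad is a quasi-isomorphism. The construction works over any commutative ring and recovers the cup product and the Gerstenhaber bracket.
\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology of an associative algebra carries a cup product and a Lie bracket, found by M. Gerstenhaber \cite{G}. They make it an algebra over the homology of the little disks operad $\D$, and P. Deligne asked in 1993 whether this action comes from one on cochains. B. Vallette proved in \cite[Section 5.5]{V} that it does for a much larger class of algebras. For every finitely generated binary non-symmetric Koszul operad $\Po$ and every $\Po$-algebra $A$, the complex $C^\bullet_\Po(A)$ is an algebra over an operad equivalent to the singular chains $S_*(\D)$. Several cases are due to D. Yau \cite{Y}. The proof in \cite{V} identifies $C^\bullet_\Po(A)$ with the complex of an operad with multiplication and then quotes the theorem of J. McClure and J. Smith \cite{MS1}, which contains the real difficulty.

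The classical conjecture has many solutions, among them \cite{T, KS, MS1}. The most elementary ones known to us are those of McClure--Smith \cite{MS2, MS3}, Berger--Fresse \cite{BF} and Batanin--Berger \cite{BB}. They construct a combinatorial operad acting on cochains and compare it with $\D$ by the method of C. Berger \cite{Be}. Both operads are cut into contractible pieces indexed by posets of complete graphs, and colimits are compared with homotopy colimits. This kind of comparison is delicate, as Beuckelmann--Moerdijk \cite{BeM} and Schlichtkrull \cite{S} explain. The short proof of R. Campos and T. Willwacher \cite{CW} takes another route, in characteristic $0$. It rests on their theorem on operadic torsors, on a bimodule of semi-algebraic chains on compactified configuration spaces, and on the homology of the braces operad.

The purpose of this paper is to prove Vallette's theorem without any of these tools. We never determine the homotopy type of the operad $\N$ of natural operations on cochains. Instead, we write down a suboperad $\E$ of the Hadamard product $S_*(\D)\ot\N$, with its two projections
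$$S_*(\D)\xleftarrow{\ \sim\ }\E\longrightarrow\N .$$
The right one gives the action, and only the left one has to be a quasi-isomorphism. A natural operation is a combination of words, with one letter for each argument. Over a singular simplex of disks, we allow the words in which any two letters can be named $i$ and $j$ so that

\smallskip
\centerline{\emph{disk $i$ is left of disk $j$ and the word avoids $ji$, or disk $i$ is below disk $j$ and the word avoids $jij$.}}
\smallskip

\noindent This condition is stable under composition. As soon as it can be satisfied, the allowed words form a complex with the homology of a point, which is contracted by writing a suitable letter in front. The theorem on small singular simplices then finishes the proof. There is no homotopy colimit and no cofibrancy condition, we need not know the homology of $\D$, and the comparison never uses the signs of the composition of operations.

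Several ingredients are borrowed. The first step, Proposition~\ref{mult}, is Vallette's. Words and natural operations come from \cite{MS2, MS3, BB, BBM, BM}; we use a version without unit, since the operad attached to a $\Po$-algebra vanishes in arity $0$. Conditions on pairs of letters and on pairs of separated cubes underlie \cite{Be, BFSV}. The contraction by a first letter is due to D. Benson and is used in \cite[Section 2]{MS2}. Operads of compatible pairs serve to compare other operads in \cite{He} and \cite[Section 3]{BeM}. What we have not found elsewhere is the operad $\E$, which pairs operations directly with singular simplices, and the resulting proof of Theorem~\ref{equivalence}.

Section~\ref{S1} recalls operads with multiplication and Section~\ref{S2} describes their natural operations. In Section~\ref{S3}, we define $\E$ and study its fibers. Section~\ref{S4} contains the main theorem.

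We work over a commutative ring $\KK$. Complexes are graded homologically and follow the Koszul sign rule. Symmetric operads have no operations of arity $0$, but non-symmetric ones may have some.

\section{Operads with multiplication}\label{S1}

In this section, we reduce the problem to one about operads with multiplication.

\subsection{Definition of the cochain complex}

\begin{dei}[Operad with multiplication \cite{GV}]
An \emph{operad with multiplication} is a non-symmetric operad $\Op$ in $\KK$-modules with an element $m\in\Op(2)$ such that $m\circ_1m=m\circ_2m$. Its \emph{complex} is $C(\Op):=\bigoplus_{n\ge0}\Op(n)$, where $\Op(n)$ has degree $-n$. The differential of $x\in\Op(n)$ is $dx=\sum_{s=0}^{n+1}(-1)^sd^sx$, with
$$d^0x=m\circ_2x,\qquad d^sx=x\circ_sm\quad(1\le s\le n),\qquad d^{n+1}x=m\circ_1x .$$
\end{dei}

The Hochschild complex of an associative algebra is the complex of its endomorphism operad.

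\subsection{The complex of a $\Po$-algebra}

Let $\Po=\mathcal F(V)/(R)$ be a binary quadratic non-symmetric operad over a field, and let $A$ be a $\Po$-algebra. As in \cite[Section 4.7]{V}, both are concentrated in degree $0$. The Koszul dual cooperad $\Po^{\ac}$ has $\Po^{\ac}(n)$ in degree $n-1$, with $\Po^{\ac}(2)=sV$ and $\Po^{\ac}(3)=s^2R$. The modules
$$\Op(n):=\Hom\big(\Po^{\ac}(n),\Hom(A^{\ot n},A)\big),\qquad n\ge1,$$
placed in degree $1-n$, form a graded operad under convolution. We write $\bullet_i$ for its compositions and set $f\star g=\sum_if\bullet_ig$. The action of $V$ on $A$ is an element $\alpha\in\Op(2)$. By definition, $C^\bullet_\Po(A)$ has $\Op(n)$ in cohomological degree $n$, and its differential sends $f\in\Op(p)$ to
$$[f,\alpha]=f\star\alpha-(-1)^{p-1}\alpha\star f .$$

\begin{pro}[\cite{V}]\label{mult}
The complex $C^\bullet_\Po(A)$ is isomorphic to the complex of an operad with multiplication.
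\end{pro}

\begin{proof}
Put $\Op(0)=0$. For $g\in\Op(q)$, set $f\circ_ig:=(-1)^{(i-1)(q-1)}f\bullet_ig$. Let $h\in\Op(r)$. The composites $(f\circ_ig)\circ_{i+j-1}h$ and $f\circ_i(g\circ_jh)$ receive the same sign. For $i<j$, the signs received by $(f\circ_ig)\circ_{j+q-1}h$ and $(f\circ_jh)\circ_ig$ differ by $(-1)^{(q-1)(r-1)}$, which cancels the Koszul sign in the axiom for $\bullet$. So $\Op$ is an ungraded operad for the $\circ_i$.

The map $\alpha\star\alpha$ vanishes, since it sends an element of $s^2R$, up to sign, to the corresponding relation evaluated in $A$. As $\alpha\star\alpha=\alpha\circ_1\alpha-\alpha\circ_2\alpha$, the element $m:=\alpha$ is a multiplication. Finally,
$$[f,\alpha]=\sum_{i=1}^p(-1)^{i-1}f\circ_im-(-1)^{p-1}m\circ_1f-m\circ_2f=-df,$$
and multiplication by $(-1)^n$ on $\Op(n)$ is the required isomorphism.
\end{proof}

\section{Natural operations}\label{S2}

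We now encode by words the operations which exist in every operad with multiplication.

\subsection{Words}

An \emph{expression} is built from the identity $\id$ by forming $m(e,e')$ and $x_i(e_1,\dots,e_p)$, $p\ge0$, where each variable $x_i$ is used at most once. Every operadic composite of distinct variables and copies of $m$ can be written in this way.

Let $\W$ be the following operad with multiplication. The module $\W(n)$ is free on the finite strings of letters $1,2,\dots$ and stars $\st$ which contain $n$ stars. The composition $\circ_s$ substitutes a string for the $s$th star, and $m=\st\st$. The \emph{word of an expression} is its value in $\W$ at the elements $x_i=i\st i\st\cdots\st i$. In other terms, $\id$ gives $\st$, the product gives concatenation, and $x_i(e_1,\dots,e_p)$ gives $i\,u_1\,i\cdots u_p\,i$, where $u_s$ is the word of $e_s$.

\begin{dei}[Word, pattern]
A \emph{word} is a non-empty string in which no letter is immediately repeated. (Stars may be repeated.) It is a word \emph{on} the set of letters which occur in it. A \emph{pattern} of a word is a subsequence, not necessarily consecutive. A word is \emph{noncrossing} if it has no pattern $ijij$ with $i\ne j$ two letters.
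\end{dei}

\begin{Ex}
The word of $m\big(x_1(\id,x_2(\id,\id)),\id\big)$ is $1\st12\st2\st21\st$.
\end{Ex}

\begin{lem}\label{words}
The words of expressions are exactly the noncrossing words. Two expressions with the same word take the same value in every operad with multiplication.
\end{lem}

\begin{proof}
The rules above produce noncrossing words, because the words that they assemble are non-empty and share no letter. Conversely, a noncrossing word is uniquely of the form $\st\,u$ or $i\,u_1\,i\cdots u_p\,i\,u$, where $i$ does not occur in the pieces $u_1,\dots,u_p,u$. Only $u$ can be empty. A letter $j$ common to two pieces would create a pattern $ijij$. By induction on the length, the word comes from an expression.

By associativity of $m$, any expression can be rewritten as $t$ or $m(t,e)$, where $t$ is $\id$ or $x_i(e_1,\dots,e_p)$. This changes neither its word nor its values. The words of $e_1,\dots,e_p,e$ are then the pieces above, so the second assertion follows by the same induction.
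\end{proof}

\subsection{The operad of natural operations}

Let $w$ be a noncrossing word on $\{1,\dots,k\}$, with $n$ stars and $n_i+1$ occurrences of the letter $i$. By Lemma~\ref{words}, it defines a map $\Op(n_1)\ot\cdots\ot\Op(n_k)\to\Op(n)$. We extend it by zero to a map $C(\Op)^{\ot k}\to C(\Op)$, of degree
$$|w|=n_1+\cdots+n_k-n .$$
Let $\N(k)_q$ be the module of possibly infinite linear combinations of such words of degree $q$. Only finitely many words have a given degree and given $n_1,\dots,n_k$, so these combinations act on $C(\Op)$.

We need three constructions on words. Let $w'=v_0\st v_1\st\cdots\st v_{n_i}$ be a noncrossing word with exactly $n_i$ stars. Then $w\circ_iw'$ is obtained by replacing the successive occurrences of $i$ in $w$ by $v_0,\dots,v_{n_i}$, with the usual renumbering of letters. Next, $\delta w$ is the differential of $w$ in $C(\W)$; each of its terms doubles a star or adds a star at one end. Finally,
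$$\partial w:=\sum_{i\,:\,n_i\ge1}\ \sum_{s=0}^{n_i}(-1)^{n_1+\cdots+n_{i-1}+s}\,\partial_{i,s}w,$$
where $\partial_{i,s}$ erases the occurrence number $s$ of the letter $i$, counted from $0$.

\begin{pro}\label{natural}
The modules $\N(k)$ form a dg operad which acts naturally on the complexes $C(\Op)$. Permutations rename the letters, up to sign. The $i$th composite of two words $w$ and $w'$ is $\pm\,w\circ_iw'$ if $w'$ has $n_i$ stars, and $0$ otherwise. The differential is $Dw=\delta w-(-1)^{|w|}\partial w$.
\end{pro}

\begin{proof}
The action on $C(\W)$ is faithful, since $w$ sends the elements $x_i=i\st\cdots\st i$ with $n_i$ stars to the string $w$. It is thus enough to check that the stated formulas hold in $\End_{C(\Op)}$, with signs independent of $\Op$. The operad axioms are then inherited from $\End_{C(\W)}$.

The identity is the sum of the words $1\st1\st\cdots\st1$. Permuting arguments renames variables, and composing operations substitutes an expression for a variable. Both introduce only Koszul signs, which depend on the words alone. Evaluation in $\W$ shows that the substituted expression has word $w\circ_iw'$. Lastly, we have $d\circ w=\delta w$. For a variable $x_i$ of arity $n_i-1$, the word of $d^sx_i$ is $i\st\cdots\st i$ with $n_i$ stars and with occurrence number $s$ erased. Hence the composite of the differential of $C(\Op)^{\ot k}$ with $w$ is $\partial w$.
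\end{proof}

In particular, all the terms of $\partial w$ are noncrossing words, and $\partial^2=0$.

\subsection{The augmentation}

Let $\U$ be the operad with $\U(n)=\KK e_n$ for $n\ge0$, with $e_p\circ_ie_q=e_{p+q-1}$ and $m=e_2$. For $\theta\in\N(k)$, set
$$\ev(\theta):=\theta(e_0,\dots,e_0)\in C(\U).$$
For a word $w$ with $n$ stars, $\ev(w)$ is $e_n$ if each letter occurs once, and $0$ otherwise. Since $de_0=0$, we have $\ev\circ\partial=0$, and $\KK e_0$ is a subcomplex of $C(\U)$. The operations which preserve this subcomplex form a dg suboperad $\N^+\subset\N$. The formula $\ev(\theta)=\varepsilon(\theta)e_0$ defines a morphism of dg operads
$$\varepsilon\ :\ \N^+\longrightarrow\End_{\KK e_0}=\Com,$$
where $\Com(k)=\KK$ is the unit for the Hadamard (aritywise) tensor product.

\section{Little disks and admissible words}\label{S3}

In this section, we define the operad $\E$ and compute the homology of its fibers.

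\subsection{Definition of the operad $\E$}

A point of $\D(k)$ is a $k$-tuple of embeddings $z\mapsto rz+c$, $r>0$, of the closed unit disk into itself, whose images have disjoint interiors. The singular chains $S_*(\D)$ with coefficients in $\KK$ form a dg operad through the Eilenberg--Zilber shuffle map. All we need to know about its composition is that $\sigma\circ_i\tau$ is a signed sum of simplices of the form $t\mapsto\sigma(f(t))\circ_i\tau(g(t))$.

Let $\sigma$ be a singular simplex of $\D(k)$. We say that $i$ is \emph{left of} $j$ if, in every configuration $\sigma(t)$, each point of disk $i$ has a strictly smaller abscissa than each point of disk $j$. We define \emph{below} in the same way with ordinates. These are two strict partial orders on $\{1,\dots,k\}$. The simplex $\sigma$ is \emph{separated} if any two distinct letters are comparable for at least one of them.

\begin{dei}[Admissible word]
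A word $w$ on $\{1,\dots,k\}$ is \emph{$\sigma$-admissible} if any two distinct letters can be named $i$ and $j$ so that one of the following holds:
\begin{itemize}
\item[(H)] $i$ is left of $j$, and $w$ has no pattern $ji$;
\item[(V)] $i$ is below $j$, and $w$ has no pattern $jij$.
\end{itemize}
We denote by $\N_\sigma$ the set of elements of $\N^+(k)$ which involve only $\sigma$-admissible words.
\end{dei}

Admissible words are noncrossing, and $\N_\sigma=0$ unless $\sigma$ is separated. The terms of $\delta w$ and $\partial w$ have no new pattern of letters, so $\N_\sigma$ is a subcomplex. We set
$$\E(k):=\bigoplus_\sigma\ \sigma\ot\N_\sigma\ \subset\ S_*(\D(k))\ot\N^+(k),$$
where $\sigma$ runs over the singular simplices of $\D(k)$.

\begin{pro}\label{suboperad}
The collection $\E$ is a dg suboperad of the Hadamard product $S_*(\D)\ot\N^+$.
\end{pro}

\begin{proof}
A word which is admissible for $\sigma$ is admissible for its faces, so $\E(k)$ is a subcomplex. It is stable under permutations, and $\E(1)$ contains the unit.

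Let $w$ be $\sigma$-admissible, let $w'$ be $\tau$-admissible with $n_i$ stars, and let $\rho$ be a simplex of $\sigma\circ_i\tau$. We must show that $w\circ_iw'$ is $\rho$-admissible. Two letters coming from $w$ keep their patterns and their relative positions. So do two letters coming from $w'$, since the maps $z\mapsto rz+c$ preserve both orders.

Now let $b$ come from $w'$ and $j\ne i$ from $w$. Disk $b$ lies inside disk $i$, so each relation between $i$ and $j$ for $\sigma$ holds between $b$ and $j$ for $\rho$. Each occurrence of $b$ lies in a string substituted for an occurrence of $i$. So a pattern $bj$, $jb$, $bjb$ or $jbj$ in $w\circ_iw'$ yields the same pattern in $w$, with $i$ in place of $b$. The pair $\{b,j\}$ therefore inherits (H) or (V) from the pair $\{i,j\}$.
\end{proof}

\subsection{The first letter}

\begin{lem}\label{first}
Let $\sigma$ be a separated simplex of $\D(k)$, $k\ge2$. There is a letter $a$ with the following properties, where $\sigma'$ denotes $\sigma$ with disk $a$ removed.
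\begin{enumerate}
\item If $w'$ is a $\sigma'$-admissible word on the other letters, then $aw'$ is $\sigma$-admissible.
\item If $w$ is $\sigma$-admissible and does not begin with $a$, then $aw$ is $\sigma$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Write $i\to j$ when $i$ is left of $j$ and neither is below the other. A word which avoids $ij$ or $ji$ also avoids $jij$. So a word is admissible if and only if it avoids $ji$ whenever $i\to j$, and avoids $jij$ whenever $i$ is below $j$.

The arrows go from left to right, so they form no cycle. Call a letter a \emph{source} if no arrow ends at it. Choose a source $a$ such that no source is below $a$. We claim that \emph{every letter $j$ below $a$ is the end of a chain of arrows starting at $a$}.

Indeed, take a chain of arrows from some source to $j$. Its first letter is not below $a$ and its last one is. So it contains an arrow $u\to v$ such that $v$ is below $a$ and $u$ is not. The letter $a$ is not below $u$, since $v$ would then be below $u$. As $\sigma$ is separated and $a$ is a source, it follows that $u=a$ or $a\to u$. This proves the claim.

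Writing $a$ in front of a word only creates patterns which begin with $a$. Since $a$ is a source, the only forbidden ones are the $aja$ with $j$ below $a$. They cannot appear in $aw'$, which proves (1). In case (2), admissibility of $w$ along the chain from $a$ to $j$ shows that every $a$ in $w$ precedes every $j$. So they do not appear in $aw$ either.
\end{proof}

\subsection{Homology of the fibers}

Let $R_n(\sigma)$ be the free module on the $\sigma$-admissible words with $n$ stars, graded by $n_1+\cdots+n_k$, with differential $\partial$.

\begin{Ex}
Take $k=2$ and $n=0$. If $1$ is below $2$, the admissible words are $12$, $21$ and $121$, and they form an interval. If $1\to2$, there is only the word $12$.
\end{Ex}

\begin{lem}\label{rows}
If $\sigma$ is separated, the map $\ev:R_n(\sigma)\to\KK e_n$ is a surjective quasi-isomorphism, where $e_n$ is given degree $0$.
\end{lem}

\begin{proof}
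We use induction on $k$. For $k=1$, a word is a non-empty subset of the $n+1$ gaps determined by the stars. So $R_n(\sigma)$ is the chain complex of the $n$-simplex, and $\ev$ is its augmentation.

For $k\ge2$, take $a$ as in Lemma~\ref{first}. By (1), the words $aw'$ span a subcomplex isomorphic to $R_n(\sigma')$, compatibly with $\ev$. It remains to show that the quotient $Q$ is acyclic. We have $Q=X\oplus Y$ as a module, where $X$ is spanned by the words which do not begin with $a$, and $Y$ by those which begin with $a$ and contain it again. By (2), $w\mapsto aw$ is a bijection between these two bases. Moreover,
$$\partial(aw)=\pm\,w+(\text{words beginning with }a).$$
So the component $Y\to X$ of $\partial$ is bijective. By surjectivity, every cycle of $Q$ is homologous to a cycle lying in $Y$. By injectivity, this cycle is zero.
\end{proof}

\begin{pro}\label{fibers}
If $\sigma$ is separated, then $\varepsilon:\N_\sigma\to\KK$ is surjective and its kernel $Z_\sigma$ is acyclic.
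\end{pro}

\begin{proof}
By Lemma~\ref{rows}, there is an admissible word without stars in which each letter occurs once. It lies in $\N_\sigma$ and $\varepsilon$ sends it to $1$.

Let $Z_n$ be the kernel of $\ev$ on $R_n(\sigma)$, which is acyclic for $\partial$ by the same lemma. In degree $q$, the module $Z_\sigma$ is $\prod_{n\ge0}(Z_n)_{q+n}$. Its differential is $\delta\pm\partial$, where $\delta$ raises $n$ by one. Let $\theta\in Z_\sigma$ be a cycle. Suppose that we have found $\eta_s\in Z_s$, for $s<n$, such that the cycle $\theta-D(\eta_0+\cdots+\eta_{n-1})$ has no word with fewer than $n$ stars. Its component in $Z_n$ is a $\partial$-cycle, so it can be removed by subtracting $D\eta_n$ for some $\eta_n\in Z_n$. By induction, we obtain $\theta=D\big(\sum_n\eta_n\big)$.
\end{proof}

\section{Generalized Deligne's conjecture}\label{S4}

We now compare $\E$ with the little disks operad, describe its action and conclude.

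\subsection{Comparison with the little disks}

We use the theorem on small simplices \cite[Proposition 2.21]{Ha}. Given an open cover of a space, the singular simplices whose image lies in some member of the cover span a subcomplex of the singular complex, and its inclusion is a chain homotopy equivalence.

\begin{thm}\label{equivalence}
The morphism of dg operads $\pi:=\id\ot\varepsilon:\E\to S_*(\D)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
By Proposition~\ref{fibers}, the image of $\pi$ in arity $k$ is the subcomplex $S^{\mathrm{sep}}$ spanned by the separated simplices, and its kernel is $\bigoplus_\sigma\sigma\ot Z_\sigma$. Filter this kernel by the dimension of $\sigma$. The filtration is increasing, exhaustive and starts at $0$, and its quotients are sums of shifts of the acyclic complexes $Z_\sigma$. So the kernel is acyclic, and $\E(k)\to S^{\mathrm{sep}}$ is a quasi-isomorphism.

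Let $\D'(k)\subset\D(k)$ be the space of separated configurations. Choose, for each pair $\{i,j\}$, one of the four relations: $i$ left of $j$, $j$ left of $i$, $i$ below $j$, $j$ below $i$. Each such choice defines an open subset, and these subsets cover $\D'(k)$. A simplex is separated exactly when its image lies in one of them. So $S^{\mathrm{sep}}\to S_*(\D'(k))$ is a quasi-isomorphism.

Finally, keep the centers fixed and multiply all radii by $t\in[\frac12,1]$. This homotopy preserves $\D(k)$ and $\D'(k)$. The centers of disks $i$ and $j$ are at distance at least $r_i+r_j$, so one of their coordinates differs by at least $(r_i+r_j)/\sqrt2>(r_i+r_j)/2$. Hence, at $t=\frac12$, the homotopy sends $\D(k)$ into $\D'(k)$. The inclusion $\D'(k)\subset\D(k)$ is therefore a homotopy equivalence.
\end{proof}

\subsection{The action and the Gerstenhaber structure}

The augmentation $S_*(\D)\to\Com$ gives morphisms of dg operads
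$$\E\ \subset\ S_*(\D)\ot\N^+\longrightarrow\N^+\longrightarrow\End_{C(\Op)} .$$
Explicitly, $\sigma\ot\theta$ acts as $\theta$ if $\sigma$ is a point, and as $0$ otherwise. By Theorem~\ref{equivalence}, the homology of $C(\Op)$ becomes an algebra over $H_*(\D)$. Let us check that this is the expected structure. For $x\in\Op(p)$ and $y\in\Op(q)$, set
$$x\cup y=m(x,y),\qquad x\circ y=\sum_{i=1}^p(-1)^{(i-1)(q-1)}x\circ_iy,\qquad[x,y]=x\circ y-(-1)^{(p-1)(q-1)}y\circ x .$$
The Leibniz rule for $\cup$ and Gerstenhaber's formula
$$d(x\circ y)=x\circ dy+(-1)^{q-1}dx\circ y+(-1)^q\big(y\cup x-(-1)^{pq}x\cup y\big)$$
hold in every operad with multiplication \cite{G, GV}.

\begin{pro}\label{gerst}
The class of a point in $H_0(\D(2))$ acts by $x\cup y$. The class in $H_1(\D(2))$ of a full turn of the two disks acts by $(-1)^{(p+1)q}[x,y]$.
\end{pro}

\begin{proof}
Define $\mu,h\in\N^+(2)$ by $\mu(x,y)=x\cup y$ and $h(x,y)=(-1)^{(p+1)q}x\circ y$, and put $\mu'=\mu^{(12)}$. The two identities above say that $D\mu=0$ and $Dh=\mu'-\mu$. We have $\varepsilon(\mu)=\varepsilon(\mu')=1$ and $\varepsilon(h)=0$. The words of $\mu$, $\mu'$ and $h$ avoid the patterns $21$, $12$ and $212$ respectively.

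Place disks $1$ and $2$, of radius $\frac14$, at the points $\frac12(\cos\varphi,\sin\varphi)$ and $-\frac12(\cos\varphi,\sin\varphi)$. Let $c_0,c_1,c_2$ be the configurations with $\varphi=-\frac{3\pi}4,-\frac\pi4,\frac\pi4$. Let $\gamma_0$ and $\gamma_1$ be the quarter turns from $c_0$ to $c_1$ and from $c_1$ to $c_2$. Along $\gamma_0$, disk $1$ is below disk $2$. Along $\gamma_1$, disk $2$ is left of disk $1$.

Thus $c_0\ot\mu$ is a cycle of $\E(2)$. It projects to a point and acts by $\mu$. The chain
$$\xi=\gamma_0\ot\mu+c_1\ot h+\gamma_1\ot\mu'$$
also belongs to $\E(2)$. Its boundary is $c_2\ot\mu'-c_0\ot\mu$, and the transposition $(12)$ exchanges these two tensors. So $\xi+\xi^{(12)}$ is a cycle. It projects to the full turn and acts by $h+h^{(12)}$, which sends $x\ot y$ to $(-1)^{(p+1)q}[x,y]$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\Po$ be a finitely generated binary non-symmetric Koszul operad and let $A$ be a $\Po$-algebra. Then $C^\bullet_\Po(A)$ is an algebra over the dg operad $\E$, which is quasi-isomorphic to the singular chains of the little disks operad. The same holds for the complex of any operad with multiplication, over any commutative ring. The action induces the cup product and the Gerstenhaber bracket on cohomology.
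\end{thm}

\begin{proof}
For operads with multiplication, this is Theorem~\ref{equivalence} together with the action above and Proposition~\ref{gerst}. Proposition~\ref{mult} gives the case of $C^\bullet_\Po(A)$.
\end{proof}

\begin{Rqs}
(1) The proof uses neither finite generation nor the Koszul property. The latter only ensures that $C^\bullet_\Po(A)$ is the deformation complex of $A$. The proof of Proposition~\ref{mult} is also valid over any ring over which the cooperad $\Po^{\ac}$ is defined. In particular, the theorem holds over $\mathbb Z$ for the four families of Loday algebras of \cite[Section 5.7]{V}.

(2) The subcomplex $\bigoplus_{n\ge2}\Op(n)$ is stable under $\E$, because a noncrossing word with all $n_i\ge2$ has at least two stars. So the theorem also covers the non-augmented deformation complex of \cite[Section 4.7]{V}.

(3) Suppose that $\Op$ is an operad in chain complexes and that $m$ is a cycle of degree $0$. Then $\N$ acts on the total complex $\prod_n\KK e_n\ot\Op(n)$, with $e_n$ in degree $-n$. A word acts as the tensor product of $e_{n_1}\ot\cdots\ot e_{n_k}\mapsto e_n$ with its evaluation map, which is a chain map of degree $0$. Only finitely many words of a given degree have $n$ stars, and the formulas of Proposition~\ref{natural} are unchanged. So the theorem extends to graded $\Po$ and differential graded $A$, the change of signs in Proposition~\ref{mult} being replaced by the operadic suspension which puts $\alpha$ in degree $0$.
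\end{Rqs}

\end{document}
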